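\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Strichartz estimates on metric cones by transference]
{Strichartz estimates for the wave equation on a metric cone by transference from the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the metric cone of dimension $n\geq3$ over a closed Riemannian manifold $Y$, and let $\LL_V=\Delta_g+V_0(y)r^{-2}$, where $\Delta_h+V_0+(n-2)^2/4>0$ on $Y$. Zhang and Zheng proved global-in-time Strichartz estimates for the wave equation associated with $\LL_V$ in a sharp range of exponents. We give a short proof of their theorem in the full range, including the endpoint, with no assumption on the geometry of $Y$. Up to an elementary remainder, a wave of unit frequency on $X$ is an angular average of an $L^2(Y)$-valued free wave on $\R^2$. The average is taken over an arbitrarily short arc, so the only information needed about waves on $Y$ is Hadamard's expansion for small times.
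\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Background: the setting and earlier work}
Let $(Y,h)$ be a closed Riemannian manifold of dimension $n-1\geq2$. Let $X=(0,\infty)_r\times Y$ carry the metric $g=dr^2+r^2h$ and the measure $r^{n-1}dr\,dy$. Given a real function $V_0\in C^\infty(Y)$, put $V=V_0(y)r^{-2}$ and
\[
\mu=\frac{n-2}2,\qquad P^2=\Delta_h+V_0+\mu^2,
\]
where Laplacians are nonnegative. We assume that $P^2$ is strictly positive. Its positive square root is $P$, and $\nu_0>0$ is the least eigenvalue of $P$. Let $\LL_V$ be the Friedrichs extension of
\[
\Delta_g+V=-\partial_r^2-\frac{n-1}r\partial_r+\frac{P^2-\mu^2}{r^2},
\]
and let $\dot H^s$ be the homogeneous Sobolev space with norm $\|\LL_V^{s/2}f\|_{L^2(X)}$. On an interval $I\ni0$ we consider the problem
\begin{equation}\label{wave}
\partial_t^2u+\LL_Vu=F,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1.
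\end{equation}
A pair $(q,p)\in[2,\infty]\times[2,\infty)$ belongs to $\Lambda_s$ if
\begin{equation}\label{adm}
\frac2q+\frac{n-1}p\leq\frac{n-1}2,\qquad s=n\Big(\frac12-\frac1p\Big)-\frac1q.
\end{equation}
It belongs to $\Lambda_{s,\nu_0}$ if in addition
\begin{equation}\label{tip}
\frac1p>\frac12-\frac{1+\nu_0}n.
\end{equation}

On $\R^n$ without potential, the Strichartz estimates for \eqref{wave} follow from the dispersive estimate; see Ginibre--Velo \cite{GV} and Keel--Tao \cite{KT}. Inverse-square potentials on $\R^n$ were treated by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}, and flat two-dimensional cones by Blair, Ford and Marzuola \cite{BFM}. On a general cone, conjugate points of $Y$ can destroy the dispersive estimate \cite{Taira,JZ3}, and so can a negative potential.

The general case is due to Zhang and Zheng \cite{ZZ}. They start with $V=0$ and use a microlocal description of the spectral measure \cite{ZZ1}, following Guillarmou--Hassell--Sikora \cite{GHS} and Hassell--Zhang \cite{HZ}, together with a spectral multiplier theorem. They then add the potential by perturbation. That step requires a local smoothing estimate, a double endpoint inhomogeneous estimate, and Sobolev and Riesz transform bounds derived from the resolvent construction in \cite{HL}.

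Jia and Zhang later gave a more direct approach, based on parametrices on $Y$ up to time $\pi$ and on a Littlewood--Paley theory for $\LL_V$. It requires a geometric hypothesis: conjugate radius greater than $\pi$ in \cite{JZ1}, and a non-focusing condition in \cite{JZ2}, where magnetic potentials are also allowed. The propagator in \cite{JZ2} is localized by cutoffs on $Y$. Such cutoffs cannot be expected to suffice for every $Y$, since Taira \cite{Taira} showed that the Schr\"odinger dispersive estimate can fail even on the diagonal.

\subsection{Main result and outline of the proof}
Our aim is a short proof of the following result, which is \cite[Theorem 1.1]{ZZ}.

\begin{theorem}[Zhang--Zheng]\label{thm}
Let $n\geq3$, and let $X$, $\LL_V$, $\nu_0$ be as above. If $(q,p)\in\Lambda_{s,\nu_0}$ and $(\tilde q,\tilde p)\in\Lambda_{1-s,\nu_0}$, then the solution of \eqref{wave} satisfies
\begin{equation}\label{stri}
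\|u\|_{L^q(I;L^p(X))}+\|u\|_{C(I;\dot H^s)}
\lesssim\|u_0\|_{\dot H^s}+\|u_1\|_{\dot H^{s-1}}+\|F\|_{L^{\tilde q'}(I;L^{\tilde p'}(X))},
\end{equation}
uniformly in $I\subseteq\R$. When $F=0$, the estimate holds for every $s$ and every $(q,p)\in\Lambda_{s,\nu_0}$, with no second pair.
\end{theorem}

\begin{remark}
If $V\equiv0$, then $\nu_0=\mu$ and \eqref{tip} only says $p<\infty$. Thus $\Lambda_{s,\nu_0}=\Lambda_s$, and the statement contains both parts of \cite[Theorem 1.1]{ZZ}. The regularity $1-s$ of the second pair is the scaling condition $\frac1{\tilde q'}+\frac n{\tilde p'}-2=\frac n2-s$ of that paper.
\end{remark}

\begin{remark}
Besides self-adjointness, positivity and ellipticity, the only property of $P^2$ that we use is Hadamard's expansion \eqref{had}, which allows first order terms. The proof therefore applies unchanged when $\Delta_h$ is replaced by a smooth magnetic Laplacian on $Y$. This gives the Strichartz estimates of \cite{JZ2} without the non-focusing condition.
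\end{remark}

The proof rests on one operator. Identify $\R^2$ with $\C$, and let $\eta$ be a bump function supported in a short interval about $0$. For $v\in L^2(\R^2;L^2(Y))$ set
\begin{equation}\label{T}
\TT v(r,\cdot)=\one_{r\geq1}\,r^{-\mu}\int\eta(\theta)\,e^{-i\theta P}v(re^{i\theta})\,d\theta.
\end{equation}
There are three steps.
\begin{enumerate}
\item By Schl\"afli's integral for $J_\nu$, a wave of unit frequency on $X$ equals $\TT e^{it|D|}v$ plus a remainder. The remainder is estimated by Plancherel's theorem in $t$, and it alone is responsible for \eqref{tip}.
\item The $TT^*$ kernel of $\TT e^{it|D|}$ involves $\cos(\theta P)$ only for small $\theta$. By Hadamard's expansion, it is essentially a derivative of order $\mu$ of the planar wave kernel with respect to $|x|^2$. Each derivative gains a factor $|t|^{-1}$, so the planar decay $|t|^{-1/2}$ becomes $|t|^{-(n-1)/2}$. The Keel--Tao theorem then applies.
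\item Dyadic frequencies are summed by the Littlewood--Paley inequality in the \emph{time} variable, which needs no information about $\LL_V$.
\end{enumerate}
The potential is contained in $P$ from the start, so there is no perturbation argument. None of the lemmas of \cite{ZZ} is used.

Several ideas here are borrowed. Cheeger and Taylor \cite{CT} expressed conic wave kernels through planar ones and the wave group of $Y$, and this was combined with Hadamard's parametrix in \cite{JZ1,JZ2}. Schl\"afli's integral was used on cones in \cite{GZZ}, for example. Avoiding conjugate points by localizing before the $TT^*$ argument is the strategy of \cite{GHS,HZ}, and our reduction to small times resembles Sogge's treatment of spectral clusters \cite[Chapter 5]{Sogge}. Frequency decomposition in time is also a known device; see \cite{HQ} for a recent instance. What we have not seen elsewhere is the factorization through \eqref{T}.

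We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on $Y$, $V_0$, the exponents and fixed cutoffs. We abbreviate $L^q(\R;L^p(X))$ to $L^qL^p$ and put $\langle t\rangle=1+|t|$. A real function $\varphi\in C_c^\infty((0,\infty))$ with $\varphi=1$ on $[1,2]$ is fixed throughout.

Section 2 collects the analytic tools. Section 3 proves the estimate at unit frequency. Section 4 deduces Theorem \ref{thm} and recalls why \eqref{tip} is necessary.

\section{Some analytic tools}

\subsection{The Hankel transform and Bessel functions}
We view functions on $X$ as $L^2(Y)$-valued functions of $r$. The operator $J_P(x)$ is the function $\nu\mapsto J_\nu(x)$ of $P$, and similar notation is used for other functions of $\nu$. By separation of variables (\cite{CT}, \cite[Chapter 8, \S8]{Taylor}), the map
\[
b\mapsto f,\qquad f(r)=r^{-\mu}\int_0^\infty J_P(r\lambda)b(\lambda)\,\lambda\,d\lambda,
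\]
is unitary from $L^2(\R_+,\lambda\,d\lambda;L^2(Y))$ onto $L^2(X)$, and it carries multiplication by $\lambda$ to $\sqrt{\LL_V}$. Let $\Pi_k=\one_{[2^k,2^{k+1})}(\sqrt{\LL_V})$. If $f=\Pi_0f$, then
\begin{equation}\label{hankel}
e^{it\sqrt{\LL_V}}f(r)=r^{-\mu}\int_1^2e^{it\lambda}J_P(r\lambda)b(\lambda)\,\lambda\,d\lambda,
\qquad \int_1^2\|b(\lambda)\|_{L^2(Y)}^2\,\lambda\,d\lambda=\|f\|_{L^2}^2.
\end{equation}

Given $\psi\in C_c^\infty((-3,3))$ with $\psi=1$ on $[-2,2]$, define
\begin{equation}\label{Jtilde}
\tilde J_\nu(x)=\frac1{2\pi}\int\psi(\theta)e^{i(x\sin\theta-\nu\theta)}d\theta,\qquad
R_\nu(r,\lambda)=J_\nu(r\lambda)-\one_{r\geq1}\tilde J_\nu(r\lambda).
\end{equation}

\begin{lemma}\label{lem:bessel}
For every $N\geq0$, uniformly in $\nu\geq\nu_0$, $r>0$ and $1\leq\lambda\leq2$,
\[
|R_\nu(r,\lambda)|+|\partial_\lambda R_\nu(r,\lambda)|\lesssim_N(1+\nu)^{-N}\min\{r^{\nu_0},r^{-N}\}.
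\]
\end{lemma}

\begin{proof}
For $r<1$ this follows from $|J_\nu(x)|\leq(x/2)^\nu/\Gamma(\nu+1)$ and $xJ_\nu'=\nu J_\nu-xJ_{\nu+1}$.

For $r\geq1$ put $x=r\lambda\geq1$ and $\Phi(\theta)=x\sin\theta-\nu\theta$. Schl\"afli's formula \cite[\S6.2]{Watson} is $J_\nu(x)=\frac1{2\pi}\int_{\mathcal C}e^{i\Phi}d\theta$, where $\mathcal C$ is the polygonal path through $-\pi-i\infty$, $-\pi$, $\pi$, $\pi-i\infty$. Extend $\psi$ by zero to the vertical half-lines. Then
\[
\partial_x^l(J_\nu-\tilde J_\nu)(x)=\frac1{2\pi}\int_{\mathcal C}(1-\psi(\theta))(i\sin\theta)^le^{i\Phi(\theta)}d\theta,\qquad l=0,1.
\]
Write $\tau=|\operatorname{Im}\theta|$. On $\mathcal C\setminus(-2,2)$, the number $\cos\theta$ is real and negative, and
\[
|\cos\theta|\sim\cosh\tau,\qquad|\sin\theta|\leq\cosh\tau,\qquad|e^{i\Phi}|\leq e^{-\sinh\tau}.
\]
Hence $|\Phi'|=x|\cos\theta|+\nu\gtrsim x+\nu$ there, and $|\Phi^{(k)}|\lesssim|\Phi'|$ for all $k\geq1$. It follows that $1/\Phi'$ and all its derivatives are $O((x+\nu)^{-1})$.

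Integrate by parts $2N+1$ times, taking $N$ to be an integer. The corners of $\mathcal C$ give no boundary terms, because the integrand is holomorphic near them. Since $\int_0^\infty e^{-\sinh\tau}\cosh\tau\,d\tau=1$, the integral is $O((x+\nu)^{-2N-1})$. As $\partial_\lambda=r\partial_x$, the lemma follows.
\end{proof}

\subsection{The Euclidean wave kernel}
The function
\[
W^d_t(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\varphi(|\xi|)^2\,d\xi
\]
is radial. In dimension two we write $W_t^2(x)=w_t(|x|^2)$, so that
\[
w_t(\sigma)=\frac1{2\pi}\int_0^\infty e^{it\lambda}\varphi(\lambda)^2J_0(\lambda\sqrt\sigma)\,\lambda\,d\lambda.
\]

\begin{lemma}\label{lem:euclid}
For all integers $k,N\geq0$ and all $\sigma\geq0$,
\[
|w_t^{(k)}(\sigma)|\lesssim_k\langle t\rangle^{-\frac12-k},\qquad\text{and}\qquad
|w_t^{(k)}(\sigma)|\lesssim_{k,N}\langle t\rangle^{-N}\quad\text{if }\sqrt\sigma\leq|t|/2.
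\]
\end{lemma}

\begin{proof}
We have $\partial_\sigma^kJ_0(\lambda\sqrt\sigma)=(-\lambda^2/2)^k(\lambda\sqrt\sigma)^{-k}J_k(\lambda\sqrt\sigma)$. By the formula for the Fourier transform of a radial function, this means that
\[
w_t^{(k)}(|x|^2)=(-\pi)^kW_t^{2+2k}(x),\qquad x\in\R^{2+2k}.
\]
The first bound is therefore the Euclidean dispersive estimate $|W_t^d|\lesssim\langle t\rangle^{-(d-1)/2}$ (see \cite{GV}). The second follows by integration by parts in $\xi$, since $|x+t\xi/|\xi||\geq|t|/2$.
\end{proof}

\subsection{The wave kernel on the cross section}
Let $\chi_+^a(\tau)=\tau_+^a/\Gamma(a+1)$, continued analytically in $a$, so that $(\chi_+^a)'=\chi_+^{a-1}$ and $\chi_+^{-1}=\delta_0$. Hadamard's construction (\cite[\S17.4]{Hor}, \cite[\S\S2.4--2.5]{BGP}) applies to the differential operator $\partial_\theta^2+P^2$ on $\R\times Y$. It gives $\delta\in(0,1)$, an integer $M$, and bounded functions $a_0,\dots,a_M,E$ such that
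\begin{equation}\label{had}
\cos(\theta P)(y,y')=\sum_{j=0}^Ma_j(y,y')\,|\theta|\,\chi_+^{j-\mu-1}\big(\theta^2-d_Y(y,y')^2\big)+E(\theta,y,y')
\end{equation}
for $y\neq y'$, as distributions in $\theta\in(-\delta,\delta)$. Here $\mu+1=(\dim Y+1)/2$. We fix this $\delta$.

\begin{lemma}\label{lem:Y}
Let $B\geq1$. Suppose that $G\in C^\infty([0,\infty))$ is supported in $[0,\delta^2)$ and that $|G^{(k)}|\leq B^k$ for $0\leq k\leq n$. Then the kernel of the operator
\[
\int_\R G(\theta^2)\cos(\theta P)\,d\theta
\]
is $O(B^\mu)$ uniformly on $Y\times Y$.
\end{lemma}

\begin{proof}
The operator is a Schwartz function of $P$, so its kernel is continuous and we may assume $y\neq y'$. The term $E$ in \eqref{had} contributes $O(1)$. Put $\phi(\tau)=G(\tau+d_Y(y,y')^2)$. After the substitution $\tau=\theta^2-d_Y(y,y')^2$, the $j$th term contributes $a_j\langle\chi_+^{-\beta-1},\phi\rangle$, where $\beta=\mu-j\in\frac12\Z$.

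If $\beta<0$, then $\chi_+^{-\beta-1}$ is locally integrable and the pairing is $O(1)$. If $\beta=k$ is a nonnegative integer, the pairing is $(-1)^k\phi^{(k)}(0)=O(B^k)$. If $\beta=k+\frac12>0$, it is a constant multiple of
\[
\int_0^\infty\frac{\phi^{(k)}(\tau)-\phi^{(k)}(0)}{\tau^{3/2}}\,d\tau,
\]
which is bounded in absolute value by $B^k\int_0^\infty\min\{B\tau,2\}\tau^{-3/2}d\tau\lesssim B^{k+1/2}$. In every case the bound is $O(B^\mu)$.
\end{proof}

\subsection{The Littlewood--Paley inequality in time}
Let $D_t=-i\partial_t$.

\begin{lemma}\label{lem:LP}
Let $2\leq q,p<\infty$. For every finite family $u_k\in L^qL^p$,
\[
\Big\|\sum_k\varphi(2^{-k}D_t)u_k\Big\|_{L^qL^p}\lesssim\Big(\sum_k\|u_k\|_{L^qL^p}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We use the theorem of Benedek, Calder\'on and Panzone \cite{BCP}. It concerns a convolution operator on $\R$ whose kernel $K(t)$ acts between Banach spaces $B_1,B_2$ and satisfies $\|K'(t)\|\lesssim t^{-2}$. If this operator maps $L^a(\R;B_1)$ to $L^a(\R;B_2)$ for one $a\in(1,\infty)$, then it does so for every such $a$.

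The map $S:(u_k)\mapsto\sum_k\varphi(2^{-k}D_t)u_k$ has kernel $(2^k\check\varphi(2^kt))_k$, and $\sum_k4^k|\check\varphi'(2^kt)|\lesssim t^{-2}$. By Plancherel's theorem $S$ maps $L^2(\R;\ell^2)$ to $L^2(\R)$, so it maps $L^p(\R;\ell^2)$ to $L^p(\R)$. By Fubini's theorem it then maps $L^p(\R;L^p(X;\ell^2))$ to $L^pL^p$. A second application of \cite{BCP} shows that it maps $L^q(\R;L^p(X;\ell^2))$ to $L^qL^p$. Minkowski's inequality finishes the proof, since $q,p\geq2$.
\end{proof}

\section{Strichartz estimates at unit frequency}

In this section we prove the following.

\begin{proposition}\label{prop:unit}
If $(q,p)\in\Lambda_{s,\nu_0}$ and $f=\Pi_0f$, then $\|e^{it\sqrt{\LL_V}}f\|_{L^qL^p}\lesssim\|f\|_{L^2}$.
\end{proposition}

\subsection{The transferred propagator}
Choose a real even $\eta\in C_c^\infty((-\delta/2,\delta/2))$ with $\int\eta=1$. Then
\[
\psi=\eta*\one_{[-5/2,5/2]}
\]
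is supported in $(-3,3)$ and equals $1$ on $[-2,2]$. We use this $\psi$ in \eqref{Jtilde} and this $\eta$ in \eqref{T}. With $|D|=\sqrt{\Delta_{\R^2}}$, define
\[
U(t)=\TT e^{it|D|}\varphi(|D|):\ L^2(\R^2;L^2(Y))\to L^2(X).
\]

\begin{lemma}\label{lem:transfer}
Let $f=\Pi_0f$ and let $b$ be as in \eqref{hankel}. There is $v\in L^2(\R^2;L^2(Y))$ with $\|v\|_{L^2}^2=5\|f\|_{L^2}^2$ such that
\begin{equation}\label{split}
e^{it\sqrt{\LL_V}}f=U(t)v+u_R(t),\qquad
u_R(t,r)=r^{-\mu}\int_1^2e^{it\lambda}R_P(r,\lambda)b(\lambda)\,\lambda\,d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Use the polar coordinates $\xi=\lambda(\sin\alpha,\cos\alpha)$ and set
\[
v(x)=\frac1{2\pi}\int_1^2\int_{-5/2}^{5/2}e^{ix\cdot\xi}\,e^{-i\alpha P}b(\lambda)\,d\alpha\,\lambda\,d\lambda.
\]
Since $e^{-i\alpha P}$ is unitary, Plancherel's theorem gives $\|v\|_{L^2}^2=5\|f\|_{L^2}^2$. At $x=re^{i\theta}$ we have $x\cdot\xi=r\lambda\sin(\theta+\alpha)$. So for $r\geq1$,
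\[
U(t)v(r)=r^{-\mu}\int_1^2e^{it\lambda}\Big[\frac1{2\pi}\int_{-5/2}^{5/2}\int\eta(\theta)\,
e^{ir\lambda\sin(\theta+\alpha)}e^{-i(\theta+\alpha)P}d\theta\,d\alpha\Big]b(\lambda)\,\lambda\,d\lambda.
\]
By the choice of $\psi$, the bracket equals $\tilde J_P(r\lambda)$. Subtracting from \eqref{hankel} gives \eqref{split}.
\end{proof}

\subsection{The $L^2$ and dispersive estimates}

\begin{proposition}\label{prop:disp}
For all $t,t'\in\R$,
\[
\|U(t)\|_{L^2\to L^2}\lesssim1,\qquad
\|U(t)U(t')^*\|_{L^1(X)\to L^\infty(X)}\lesssim\langle t-t'\rangle^{-\frac{n-1}2}.
\]
\end{proposition}

\begin{proof}
The weight $r^{-\mu}$ converts the measure on $X$ to the planar one, since $r^{-2\mu}r^{n-1}=r$. By the Cauchy--Schwarz inequality in $\theta$, we get $\|\TT\|_{L^2\to L^2}\leq\|\eta\|_{L^2}$, and the first estimate follows.

For the same reason, the adjoint is
\[
\TT^*F(r'e^{i\theta'})=\one_{r'\geq1}\,r'^{\mu}\,\eta(\theta')\,e^{i\theta'P}F(r'),\qquad|\theta'|<\pi.
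\]
The operator $U(t)U(t')^*=\TT e^{i(t-t')|D|}\varphi(|D|)^2\TT^*$ depends only on $t-t'$, so we take $t'=0$. Its kernel $K_t$ with respect to $r'^{n-1}dr'dy'$ vanishes unless $r,r'\geq1$. In that region it is the kernel on $Y\times Y$ of
\[
(rr')^{-\mu}\iint\eta(\theta)\eta(\theta')\,w_t\big(|re^{i\theta}-r'e^{i\theta'}|^2\big)\,e^{-i(\theta-\theta')P}\,d\theta\,d\theta'.
\]
Apart from the cutoffs, the integrand depends only on $\theta-\theta'$. The function $\rho=\eta*\eta$ is even and supported in $(-\delta,\delta)$. Therefore
\begin{equation}\label{kernel}
K_t(r,y,r',y')=(rr')^{-\mu}\Big(\int_\R G(\theta^2)\cos(\theta P)\,d\theta\Big)(y,y'),
\end{equation}
where
\[
G(\tau)=\rho(\sqrt\tau)\,w_t\big(r^2+r'^2-2rr'\cos\sqrt\tau\big).
\]
Since $\rho$ and $\cos$ are smooth and even, $\rho(\sqrt\tau)$ and $\cos\sqrt\tau$ are smooth on $[0,\infty)$. The chain rule gives
\begin{equation}\label{chain}
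|G^{(k)}|\lesssim\sum_{l=0}^k(rr')^l\sup_{0\leq\sqrt\sigma\leq r+r'}|w_t^{(l)}(\sigma)|,\qquad0\leq k\leq n.
\end{equation}

\textbf{Case 1: $|t|\leq2(r+r')$.} As $r,r'\geq1$, the number $B=5rr'/\langle t\rangle$ is at least $1$. By \eqref{chain} and the first bound of Lemma \ref{lem:euclid}, $|G^{(k)}|\lesssim\langle t\rangle^{-1/2}B^k$. Lemma \ref{lem:Y} and \eqref{kernel} now give
\[
|K_t|\lesssim(rr')^{-\mu}\langle t\rangle^{-\frac12}\Big(\frac{rr'}{\langle t\rangle}\Big)^\mu=\langle t\rangle^{-\frac{n-1}2}.
\]

\textbf{Case 2: $|t|>2(r+r')$.} Now $rr'\leq t^2$, so \eqref{chain} and the second bound of Lemma \ref{lem:euclid} give $|G^{(k)}|\lesssim\langle t\rangle^{-n}$. Lemma \ref{lem:Y} with $B=1$ yields $|K_t|\lesssim\langle t\rangle^{-n}$.
\end{proof}

\begin{remark}
The operator $U(t)U(t')^*$ is not the wave propagator of $X$, so Proposition \ref{prop:disp} is consistent with the loss of dispersion caused by conjugate points. Long-time propagation on $Y$ occurs only in the unitary factor $e^{-i\alpha P}$ of the datum $v$.
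\end{remark}

\subsection{The proof of Proposition \ref{prop:unit}}
The theorem of Keel and Tao \cite[Theorem 1.2]{KT} applies to any family of operators $U(t)$ from a Hilbert space to $L^2(X)$ that satisfies the two bounds of Proposition \ref{prop:disp}. It gives
\[
\|U(t)v\|_{L^qL^p}\lesssim\|v\|_{L^2}
\]
for all pairs with $p<\infty$ obeying the inequality in \eqref{adm}, the endpoint included. By Lemma \ref{lem:transfer}, it remains to estimate $u_R$.

For $1\leq\lambda\leq2$ put $m(t,\lambda)=\int_\lambda^2e^{it\lambda'}b(\lambda')\,\lambda'\,d\lambda'$. Then
\begin{equation}\label{m}
\|m(\cdot,\lambda)\|_{L^q(\R;L^2(Y))}\lesssim\|f\|_{L^2},\qquad2\leq q\leq\infty,
\end{equation}
uniformly in $\lambda$. Indeed, the case $q=2$ is Plancherel's theorem, the case $q=\infty$ is the Cauchy--Schwarz inequality, and the rest follows by H\"older's inequality. Integration by parts in \eqref{split} gives
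\[
u_R(t,r)=r^{-\mu}R_P(r,1)m(t,1)+r^{-\mu}\int_1^2\partial_\lambda R_P(r,\lambda)\,m(t,\lambda)\,d\lambda.
\]
By elliptic regularity and Sobolev embedding, $\|\phi\|_{L^p(Y)}\lesssim\|P^{2n}\phi\|_{L^2(Y)}$. Lemma \ref{lem:bessel} with $N=2n$ therefore implies
\[
\|u_R(t,r)\|_{L^p(Y)}\lesssim r^{-\mu}\min\{r^{\nu_0},r^{-2n}\}
\Big(\|m(t,1)\|_{L^2(Y)}+\int_1^2\|m(t,\lambda)\|_{L^2(Y)}\,d\lambda\Big).
\]
The factor depending on $r$ belongs to $L^p(r^{n-1}dr)$ exactly when $n/p>\mu-\nu_0$, which is \eqref{tip}. Together with \eqref{m}, this gives $\|u_R\|_{L^qL^p}\lesssim\|f\|_{L^2}$. \qed

\section{The proof of Theorem \ref{thm}}

\subsection{Homogeneous Strichartz estimates}
We claim that
\begin{equation}\label{hom}
\|e^{\pm it\sqrt{\LL_V}}f\|_{L^qL^p}\lesssim\|f\|_{\dot H^s},\qquad(q,p)\in\Lambda_{s,\nu_0}.
\end{equation}
By time reversal we may take the plus sign. By density we may assume that only finitely many $\Pi_kf$ are nonzero. Since $\LL_V$ is homogeneous of degree $-2$ under dilations in $r$, Proposition \ref{prop:unit} rescales to
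\begin{equation}\label{dyadic}
\|e^{it\sqrt{\LL_V}}\Pi_kf\|_{L^qL^p}\lesssim2^{ks}\|\Pi_kf\|_{L^2},\qquad k\in\Z.
\end{equation}

Suppose first that $q<\infty$, and put $u^k=e^{it\sqrt{\LL_V}}\Pi_kf$. By the spectral theorem,
\[
\varphi(2^{-k}D_t)u^k=\varphi(2^{-k}\sqrt{\LL_V})u^k=u^k.
\]
Thus Lemma \ref{lem:LP} and \eqref{dyadic} give
\[
\Big\|\sum_ku^k\Big\|_{L^qL^p}^2\lesssim\sum_k2^{2ks}\|\Pi_kf\|_{L^2}^2\sim\|f\|_{\dot H^s}^2.
\]

For $q=\infty$, \eqref{hom} amounts to the embedding $\dot H^s\subset L^p$, and we may assume $p>2$. Choose a finite $p_1>p$ that satisfies \eqref{tip}, and put $s_1=n(\frac12-\frac1{p_1})$. Apply \eqref{dyadic} to the pair $(\infty,p_1)$. By continuity in $L^2$ and Fatou's lemma the bound holds at $t=0$, so $\|\Pi_k\|_{L^2\to L^{p_1}}\lesssim2^{ks_1}$.

Let $\ell^a_s$ be the space of sequences $(f_k)_{k\in\Z}$ in $L^2(X)$ with $(2^{ks}\|f_k\|_{L^2})_k\in\ell^a$. The map $(f_k)\mapsto\sum_k\Pi_kf_k$ is bounded from $\ell^1_0$ to $L^2$ and from $\ell^1_{s_1}$ to $L^{p_1}$. By real interpolation \cite[Theorems 5.6.1 and 5.3.1]{BL}, it is bounded from
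\[
(\ell^1_0,\ell^1_{s_1})_{s/s_1,2}=\ell^2_s\qquad\text{to}\qquad(L^2,L^{p_1})_{s/s_1,2}=L^{p,2}\subset L^p.
\]
Taking $f_k=\Pi_kf$ completes the proof of \eqref{hom}. Since $e^{\pm it\sqrt{\LL_V}}$ is a unitary group on $\dot H^s$, the theorem follows when $F=0$.

\subsection{Inhomogeneous Strichartz estimates}
This step is the usual one, as in \cite[\S4.5]{ZZ}. Extend $F$ by zero outside $I$. By Duhamel's formula and time reversal, it suffices to estimate
\[
u_\pm(t)=\int_0^t\LL_V^{-1/2}e^{\pm i(t-\tau)\sqrt{\LL_V}}F(\tau)\,d\tau,\qquad t\geq0.
\]
The dual of \eqref{hom} for $(\tilde q,\tilde p)\in\Lambda_{1-s,\nu_0}$ is
\begin{equation}\label{dual}
\Big\|\int_\R\LL_V^{-1/2}e^{\mp i\tau\sqrt{\LL_V}}F(\tau)\,d\tau\Big\|_{\dot H^s}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde p'}}.
\end{equation}
Apply this to $\one_{[t_1,t_2]}(\tau)F$. Since $\tilde q'<\infty$, we obtain $u_\pm\in C([0,\infty);\dot H^s)$ with the required bound.

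By \eqref{hom} and \eqref{dual}, the operator with kernel $\LL_V^{-1/2}e^{\pm i(t-\tau)\sqrt{\LL_V}}$ maps $L^{\tilde q'}L^{\tilde p'}$ to $L^qL^p$. We now use the Christ--Kiselev lemma \cite{CK}. It says that if an integral operator with a continuous operator-valued kernel maps $L^a(\R;B_1)$ to $L^q(\R;B_2)$, with $B_1,B_2$ Banach spaces and $1\leq a<q\leq\infty$, then so does its truncation to $\tau<t$, with norm at most $C_{a,q}$ times the original norm. To make our kernel continuous, we insert $\sum_{|k|\leq M}\Pi_k$, which maps $L^{\tilde p'}$ to $L^2$ and $L^2$ to $L^p$. The bounds are uniform in $M$, and we let $M\to\infty$ afterwards.

It remains to check that $\tilde q'<q$. This could fail only if $q=\tilde q=2$. But by \eqref{adm}, a pair with time exponent $2$ has regularity at least $\frac n{n-1}-\frac12>\frac12$, whereas the regularities of our two pairs add up to $1$. This proves Theorem \ref{thm}. \qed

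\subsection{The sharpness of the condition \eqref{tip}}
For completeness we recall the example of \cite[\S6.3]{ZZ}. In \eqref{hankel} take $b(\lambda)=e_0$ on $[1,2]$, where $e_0\neq0$ and $Pe_0=\nu_0e_0$. Then $f\in\dot H^s$ for every $s$. For $1\leq\lambda\leq2$, $|t|\leq\frac12$ and small $r$, we have $\cos(t\lambda)\geq\cos1$ and $J_{\nu_0}(r\lambda)\gtrsim r^{\nu_0}$. Hence
\[
\big|\cos(t\sqrt{\LL_V})f(r,y)\big|\gtrsim r^{\nu_0-\mu}|e_0(y)|.
\]
If \eqref{tip} fails, the right side is not in $L^p$ near the tip, and so \eqref{stri} fails.

\end{document}
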